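\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

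\title[A bouquet theorem for parametrized hypersurfaces]{A bouquet theorem for the Milnor fiber of a parametrized hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:(\CC^n,0)\to(\CC^{n+1},0)$ have isolated instability and let $M$ be the Milnor fiber of its image. We prove that, if $f$ has corank $r$ and its local algebra has order at least $n+2$, then $M$ is a wedge of $n$-spheres and of one complex that depends only on $n$ and $r$. This complex is a skeleton of the universal cover of $\Omega^{2r}S^{2r+1}$, so $\pi_i(M)\cong\pi_{i+2r}(S^{2r+1})$ for $2\le i<n$. For germs of any order, we show that $\pi_2(M)=\ZZ/2$ as soon as $n$ and the multiplicity of the image are at least three. Nevertheless, in Mather's nice dimensions $M$ is rationally a wedge of $n$-spheres whenever $df_0=0$ or the multiplicity exceeds a bound that depends only on $n$.
\end{abstract}

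\maketitle

\section{Introduction}

Much of the theory of map germs $f:(\CC^n,0)\to(\CC^{n+1},0)$ is guided by one analogy: an isolated instability should behave like an isolated hypersurface singularity. Such a germ has two \textit{generic fibers}. One is the image of a stable perturbation, whose homotopy type is known. The other is the Milnor fiber of the image of $f$, and it is the subject of this paper.

Milnor showed that the fiber of an isolated singularity in $\CC^{n+1}$ is a wedge of $n$-spheres. Mond proved the same for the image of a stable perturbation in \cite{Mond1991}, using a theorem of Siersma \cite{Siersma1991}, and the number of spheres is the image Milnor number $\mu_I(f)$. Mond's conjecture compares $\mu_I(f)$ with the $\eqA_e$-codimension. Its weak form, that $\mu_I(f)$ vanishes only for stable germs, is the subject of the paper \cite{GN} by Gim\'enez Conejero and Nu\~no-Ballesteros.

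Much less is known about the Milnor fiber $M(f)$ of the image, although it is defined in every dimension. The image is singular in codimension one, so the theorem of Kato and Matsumoto \cite{KM} only says that $M(f)$ is connected. For $n=2$ it is a wedge of $2$-spheres by \cite{LeSaito}, and their number is known (see \cite{vanStraten,Siersma1991,BPS}). For larger $n$, Houston related its Euler characteristic to the stable perturbation in \cite{Houston}. For stable germs of corank one it is a level set of the resultant, which was studied by Segal and Selby \cite{Segal,SegalSelby}. We know of no general answer, for any $n\ge3$, to the following question.

\begin{question}\label{question}
What is the homotopy type of $M(f)$ when $f$ has isolated instability? Does Milnor's bouquet theorem hold for it?
\end{question}

In Section \ref{sec:algebra} we reduce the study of $M(f)$ in degrees below $n$ to the local algebra of $f$. In Section \ref{sec:monodromy} we prove that the monodromy is unipotent in those degrees if $df_0=0$ or if the multiplicity $m$ of the image is large. We also show that $\pi_2(M(f))=\ZZ/2$ whenever $n,m\ge3$ (Theorem \ref{thm:pi2}). Hence, for these germs $M(f)$ is never a wedge of spheres, even of different dimensions. This answers Question \ref{question} completely for $n=3$.

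The main result is Theorem \ref{thm:bouquet}, in Section \ref{sec:bouquet}. If $f$ has corank $r$ and the relations of its local algebra have order at least $n+2$, then
\[
M(f)\simeq K_{n,r}\vee S^n\vee\dots\vee S^n,
\]
where $K_{n,r}$ is the $n$-skeleton of the universal cover of the loop space $\Omega^{2r}S^{2r+1}$. So, once $n$ and $r$ are fixed, a single Betti number determines the homotopy type, as in Milnor's theorem. In particular,
\[
\pi_i\big(M(f)\big)\cong\pi_{i+2r}(S^{2r+1})\qquad\text{for }2\le i<n.
\]

The groups on the right are finite, so Milnor's theorem holds rationally for these germs. In Section \ref{sec:nice} we remove the hypothesis on the order from this last statement in the nice dimensions. There, $M(f)$ is rationally a wedge of $n$-spheres for all germs with $df_0=0$, and for all germs except some of bounded multiplicity (Theorem \ref{thm:rational}). Our results do not decide Mond's conjecture, and they do not use its weak form.

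Standard facts on stability, unfoldings and finite determinacy can be found in \cite{MN}, and those on perverse sheaves in \cite{Dimca}.

\section{The Milnor fiber and the local algebra}\label{sec:algebra}

In what follows $n\ge2$ and $f:(\CC^n,0)\to(\CC^{n+1},0)$ is an $\eqA$-finite germ of corank $r\ge1$. Let $X$ be its image, $m$ the multiplicity of $X$ and $M(f)$ the Milnor fiber of a reduced equation of $X$. Monodromy operators are denoted by $t$. A map is \textit{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

\begin{definition}
Write the local algebra $Q=\OO_n/f^*\mm_{n+1}\OO_n$ as $\OO_r/I$, where $I\subset\mm_r^2$ has $r+1$ generators. The \textit{order} of $Q$ is the largest integer $\nu$ such that $I\subset\mm_r^\nu$.
\end{definition}

Note that $\nu\ge2$, and that $m$ is the Samuel multiplicity of $I$, since $f$ is generically one-to-one. In particular, $m\ge3$ if and only if $\dim Q\ge3$.

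We will use an explicit stable germ with algebra $Q$. Fix an integer $d$, which can be as large as we wish. Choose a polynomial map $p:\CC^r\to\CC^{r+1}$ of degree $d$, with local algebra $Q$ at the origin, such that both $p$ and its part of degree $d$ vanish only at $0$. It is enough to truncate the generators of $I$ and add generic forms of degree $d$. Let $Y$ be the affine space of polynomial maps $P$ with $\deg(P-p)<d$, put $N=\dim Y$, and consider the projection
\[
\Phi:W=\{(x,P)\in\CC^r\times Y: P(x)=0\}\longrightarrow Y.
\]
The space $W$ is smooth of dimension $N-1$, the map $\Phi$ is finite, and its fiber over $P$ is the scheme of zeros of $P$. A scheme of length at most $d$ imposes independent conditions on polynomials of degree less than $d$. Hence, by Mather's criterion, $\Phi$ is stable at every $P$ whose scheme of zeros has length at most $d$.

Let $\XX$ be the image of $\Phi$ and let $V$ be a small ball around $p$. We write $U(Q)=V-\XX$, and $M(Q)$ for the Milnor fiber of $(\XX,p)$. Up to trivial factors, a stable germ is determined by its local algebra, so these homotopy types can be computed with any stable unfolding of $f$. The germ $(\XX,p)$ is irreducible and has normal crossings in codimension one. Therefore $\pi_1(U(Q))=\ZZ$, by \cite{LeSaito}, and $M(Q)$ is homotopy equivalent to the universal cover of $U(Q)$.

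\begin{lemma}\label{lem:lefschetz}
There is an $n$-connected map $M(f)\to M(Q)$ that commutes with the monodromy up to homotopy.
\end{lemma}

\begin{proof}
Take a stable unfolding of $f$ and the canonical Whitney stratification of its image. The unfolding is trivial at each point of $X-\{0\}$, so $\CC^{n+1}\times\{0\}$ is transverse to the strata outside the origin. By Bertini's theorem, the same holds for the members of a generic flag of linear subspaces that joins $\CC^{n+1}\times\{0\}$ to the whole target.

A Whitney stratification of a hypersurface satisfies Thom's condition \cite{BMM}, so each member of the flag is a prepolar hyperplane in the next one. By L\^e's attaching theorem (see \cite{Le1973,Massey}), $M(Q)$ is obtained from $M(f)$ by attaching cells of dimension at least $n+1$. The map is induced by the inclusion of the complements, so it is compatible with the monodromy.
\end{proof}

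\begin{remark}
Suppose that $f$ is only finite and generically one-to-one, with instability locus of dimension $s$. The same proof compares both $M(f)$ and $M(Q)$ with the Milnor fiber of a generic section of $X$ of codimension $s$. It shows that $M(f)\to M(Q)$ is $(n-s)$-connected. Hence, all our results about $M(Q)$ apply to these germs in degrees below $n-s$.
\end{remark}

For an open set $V'\subset Y$, let $D_j(V')$ be the space of pairs formed by a map $P\in V'$ and an unordered set of $j$ distinct zeros of $P$. Let $\delta_j:D_j(V')\to V'$ be the projection and let $\varepsilon$ be the sign local system. If $\Phi$ is stable over $V'$, then $D_j(V')$ is a manifold of dimension $N-j$ or is empty. The next lemma is a dual form of the spectral sequence of Goryunov and Mond \cite{GM}.

\begin{lemma}\label{lem:ss}
If $\Phi$ is stable over $V'$, there is a spectral sequence
\[
E^1_{j,b}=H_b\big(D_j(V');\varepsilon\big)\Longrightarrow H_{j+b}(V'-\XX;\ZZ),
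\]
whose differentials increase $j$ and lower $j+b$ by one. It is natural for inclusions of open sets, and there is a relative version for a pair of open sets.
\end{lemma}

\begin{proof}
The sheaf $\mathcal S_j=\delta_{j!}\varepsilon$ is the alternating part of the direct image of the constant sheaf on the $j$-fold fiber product of $\Phi$. If $\iota$ is the inclusion of the complement of $\XX$, the sequence
\[
0\to\iota_!\ZZ\to\mathcal S_0\to\mathcal S_1\to\mathcal S_2\to\cdots
\]
is exact. Indeed, its stalk at $P\in\XX$ is the augmented cochain complex of the simplex spanned by the zeros of $P$. Now take cohomology with compact supports and use Poincar\'e duality on $V'-\XX$ and on each $D_j(V')$. For a pair $V''\subset V'$, take cohomology with compact supports on $V'-V''$.
\end{proof}

Let $\Hilb^j$ be the Hilbert scheme of $j$ points of $\CC^r$ and let $\iota_j:C_j\to\Hilb^j$ be the inclusion of the reduced schemes. For $j\le d$, the incidence space
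\[
E_j=\{(Z,P)\in\Hilb^j\times Y: P|_Z=0\}
\]
is a bundle of affine spaces over $\Hilb^j$, and its part over $C_j$ is $D_j(Y)$. The projection $E_j\to Y$ is proper. Its fiber over $P$ consists of the subschemes of length $j$ of the scheme of zeros of $P$.

\begin{lemma}\label{lem:conf}
If $j\le\nu$, the map $D_j(V)\to C_j$ is an isomorphism in homology with coefficients in $\varepsilon$.
\end{lemma}

\begin{proof}
The ideal of a scheme of length $j$ supported at $0$ contains $\mm_r^j$, hence it contains $I$. So the fiber of $E_j$ over $p$ is the whole punctual Hilbert scheme $\Hilb^j_0$. By proper and smooth base change,
\[
H^*\big(D_j(V);\varepsilon\big)\cong H^*\big(\Hilb^j_0;R\iota_{j*}\varepsilon\big).
\]
The punctual Hilbert scheme is also the fiber of the Hilbert--Chow morphism over $j\cdot0$. Thus, the right hand side is the cohomology of the space of configurations in a small ball, which is $H^*(C_j;\varepsilon)$. These isomorphisms are given by pullback and all the groups are finitely generated, so the result in homology follows.
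\end{proof}

\section{Monodromy}\label{sec:monodromy}

Let $\kk$ be an algebraically closed field. For $\lambda\in\kk^*$, let $L_\lambda$ be the local system of rank one on $U(Q)$ with monodromy $\lambda$, and let $\iota:U(Q)\to V$ be the inclusion. By the Wang sequence, $H^i(U(Q);L_\lambda)$ surjects onto the corresponding eigenspace of $t$ in $H^i(M(Q);\kk)$.

A zero $x$ of $P$ is \textit{simple} if $dP_x$ is injective, that is, if $\Phi$ is an immersion at $(x,P)$.

\begin{lemma}\label{lem:simple}
If $\lambda\ne1$ and $P\in V$ has a simple zero, the stalk of $R\iota_*L_\lambda$ at $P$ vanishes.
\end{lemma}

\begin{proof}
By the normal form of stable multigerms, the complement of $\XX$ near $P$ is a product with one factor for each zero of $P$. The factor of a simple zero is a punctured disc, on which $L_\lambda$ has no cohomology.
\end{proof}

Vanishing of this kind is used for arrangements by restricting to one hyperplane (cf.\ \cite{CDO}). Here we restrict instead to a family of maps that are forced to have many zeros.

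\begin{proposition}\label{prop:family}
Let $(Z_h)_{h\in H}$ be a flat family of finite subschemes of $\CC^r$ over a smooth germ $(H,0)$, with $\emptyset\ne Z_0\subset\Spec Q$. Assume that, for each $a\ge0$, the set of $h$ such that $Z_h$ has exactly $a$ reduced points has codimension at least $c-2a$. Then $t$ is unipotent on $H_i(M(Q);\kk)$ for $i<c$.
\end{proposition}

\begin{proof}
The space $E=\{(h,P):P|_{Z_h}=0\}$ is a bundle of affine spaces over $H$. We work near $(0,p)$, write $e=\dim E$ and denote by $\varphi:E\to V$ the projection.

Fix $h$ such that $Z_h$ has $a$ reduced points. As $d$ is large, the differentials of $P$ at these points can be prescribed independently. The non-injective matrices of size $(r+1)\times r$ have codimension two. So, in the fiber over $h$, the maps without simple zeros have codimension at least $2a$. By the hypothesis and Lemma \ref{lem:simple}, for $\lambda\ne1$ the support of
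\[
\mathcal K=\varphi^*R\iota_*L_\lambda[e]
\]
has dimension at most $e-c$.

On the other hand, $R\iota_*L_\lambda[N]$ is perverse, and so is its pullback to $E\times V$ shifted by $e$. Restriction to the zero set of one function, followed by the shift $[-1]$, preserves $\pD^{\ge0}$. The graph of $\varphi$ is given by $N$ equations, hence $\mathcal K\in\pD^{\ge0}$.

An object of $\pD^{\ge0}$ with support of dimension at most $e-c$ has no cohomology sheaves in degrees below $c-e$. Taking the stalk at $(0,p)$, we get $H^i(U(Q);L_\lambda)=0$ for $i<c$ and every $\lambda\ne1$.
\end{proof}

To find such a family when we only know that $m$ is large, we look for a curve whose contact with $I$ is large compared with its conductor. Given an integer $c\ge1$, define
\[
m_0(c)=1,\qquad m_j(c)=m_{j-1}(c)\,\big(m_{j-1}(c)+2c\big)^{1+\log_2m_{j-1}(c)}.
\]

\begin{lemma}\label{lem:arc}
If $m\ge m_r(c)$, there are an injective arc $\gamma:(\CC,0)\to(\CC^r,0)$, with parameter $u$, and an integer $\kappa\ge0$ such that
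\[
u^\kappa\CC\{u\}\subset\gamma^*\OO_r\quad\text{and}\quad\gamma^*I\subset u^{\kappa+2c}\CC\{u\}.
\]
\end{lemma}

\begin{proof}
Let $e_j$ be the Samuel multiplicity of the restriction of $I$ to the coordinate subspace $\CC^j$, so $e_0=1$ and $e_r=m$. Take the least $j\ge1$ with $e_j\ge m_j(c)$, and put
\[
R=m_{j-1}(c),\qquad\Lambda=R+2c,\qquad L=1+\lfloor\log_2R\rfloor.
\]
Then $e_{j-1}\le R$ and $e_j/e_{j-1}\ge\Lambda^L$.

We work in $\CC^j$, with last coordinate $z$. Generic linear combinations $\phi_1,\dots,\phi_j$ of the generators of $I$ generate a reduction of $I$, and the first $j-1$ of them generate a reduction on $z=0$. The curve $\phi_1=\dots=\phi_{j-1}=0$ has intersection numbers $e_{j-1}$ with $z=0$ and $e_j$ with $\phi_j=0$. On each of its branches, $I$ and $\phi_j$ have the same order. Hence, on some branch,
\[
\ord z\le R\quad\text{and}\quad\ord I\ge\Lambda^L\ord z.
\]

Expand this branch as a Puiseux series in $z$, and let $b(a)$ be the least common denominator of the exponents not greater than $a$. In the sequence $b(1),b(\Lambda),\dots,b(\Lambda^L)$ each term divides the next, and all of them are at most $R<2^L$. So $b(a)=b(\Lambda a)$ for some $a\in\{1,\Lambda,\dots,\Lambda^{L-1}\}$. Call this number $b$.

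Let $\gamma$ be obtained by deleting the exponents greater than $\Lambda a$ and putting $z=u^b$. This arc is injective, and the order of $I$ along it is at least $b\Lambda a$. For a generic linear form $w$, the plane branch $(u^b,w\circ\gamma)$ is primitive and its characteristic exponents, in the variable $u$, are at most $ba$. Its conductor $\kappa$ is therefore at most $b^2a\le Rba$. Finally, $b\Lambda a=Rba+2cba\ge\kappa+2c$.
\end{proof}

\begin{theorem}\label{thm:unipotent}
The monodromy is unipotent on $H_i(M(Q);\kk)$ for $i<c$, and hence on $H_i(M(f);\kk)$ for $i<\min(n,c)$, in each of the following cases:
\begin{enumerate}
\item $c=r\lfloor\nu/2\rfloor$;
\item $r\ge2$ and $c=\lceil l/2\rceil$, where $l$ is the length of a quotient of $Q$ of embedding dimension at most two;
\item $m\ge m_r(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:family} and Lemma \ref{lem:lefschetz}. Observe that the monic polynomials of degree $k$ in one variable with at most $a$ simple non-zero roots have codimension at least $(k-a)/2$.

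For (1), let $Z_h$ have equations $x_ix_j=0$ for $i\ne j$ and $x_ih_i(x_i)=0$, where each $h_i$ is monic of degree $\nu-1$ and close to $x_i^{\nu-1}$. This family is flat and the ideal of $Z_0$ contains $\mm_r^\nu$. Each simple non-zero root of some $h_i$ gives a reduced point. So the schemes with $a$ reduced points have codimension at least $r\lfloor\nu/2\rfloor-a$.

For (2), the given quotient defines a scheme $Z_0$ on a smooth surface. Take as $H$ the Hilbert scheme of that surface, which is smooth of dimension $2l$. By \cite{Briancon}, the schemes with $a$ reduced and $b$ non-reduced points have dimension $l+a+b$. Since $a+2b\le l$, their codimension is at least $(l-a)/2$.

For (3), take $\gamma$ and $\kappa$ from Lemma \ref{lem:arc}. For $h$ monic of degree $2c$ and close to $u^{2c}$, let $Z_h$ be the subscheme of the image of $\gamma$ defined by the functions that are divisible by $u^\kappa h(u)$ on the normalization. Its algebra is an extension of the fixed algebra $\gamma^*\OO_r/u^\kappa\CC\{u\}$ by $\CC[u]/(h)$, so the family is flat. We have $Z_0\subset\Spec Q$, and the schemes with $a$ reduced points have codimension at least $c-a/2$.
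\end{proof}

In degree two we can give a complete answer. Recall that the Milnor fiber of the crosscap $z^2=x^2y$ is a $2$-sphere, on whose homology $t=-1$.

\begin{theorem}\label{thm:pi2}
Let $n\ge3$. Then $M(f)$ is simply connected, $\pi_2(M(f))=\ZZ$ if $m=2$, and $\pi_2(M(f))=\ZZ/2$ if $m\ge3$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lefschetz} it is enough to compute $G=H_2(M(Q);\ZZ)$. If $m=2$, then $Q$ is the algebra of the crosscap. Assume that $m\ge3$.

Let $\Sigma\subset V$ be the set of maps with a non-simple zero. It is irreducible of codimension three, being the finite image of a generic determinantal variety. Outside a proper analytic subset $\Sigma'$, the germ of $\Phi$ over a point of $\Sigma$ is a trivial unfolding of the crosscap. Let $V'$ be a small ball around such a point and let $\sigma\in G$ be the class of its $2$-sphere. Then $t\sigma=-\sigma$, and $\sigma$ does not depend on the point, up to sign.

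We have $G/(t-1)G=H_2(U(Q);\ZZ)$, which we compute with Lemma \ref{lem:ss}. The columns $j=0,1$ vanish for $b>0$, and $E^1_{2,0}=H_0(C_2;\varepsilon)=\ZZ/2$ by Lemma \ref{lem:conf}. So $H_2(U(Q);\ZZ)=\ZZ/2$. The same computation on $V'$ and naturality show that this group is generated by $\sigma$.

Now let $\lambda\ne1$ and let $\mathcal C$ be the cone of $\iota_!L_\lambda\to R\iota_*L_\lambda$. It is supported on $\Sigma$, by Lemma \ref{lem:simple}, and $\mathcal C[N]\in\pD^{\ge-1}$. Hence, $\mathcal C$ has no cohomology sheaves in degrees below $2$, and no cohomology with supports in $\Sigma'$ in degrees below $3$. It follows that $H^2(U(Q);L_\lambda)=H^2(V;\mathcal C)$ injects into the sections of the local system $\mathcal H^2\mathcal C$ on the connected set $\Sigma-\Sigma'$. In particular, it injects into $H^2(V'-\XX;L_\lambda)$.

These two paragraphs show that no eigenvector of $t$ in $\operatorname{Hom}(G,\kk)$ vanishes on $\sigma$, for any $\kk$. Therefore $G=\ZZ\sigma$, and $G\ne0$.

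Finally, $Q$ has a quotient of length three, which deforms to the union of a reduced point and a point of length two. So there are maps close to $p$ with a non-simple zero and a second zero. By the normal form of stable multigerms, there are then points of $V$ where $\Phi$ is a bigerm formed by a crosscap and an immersion. Near them $\XX$ has equation $w(z^2-x^2y)=0$, whose monodromy is trivial. Hence $\sigma=t\sigma=-\sigma$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $f:(\CC^3,0)\to(\CC^4,0)$ be $\eqA$-finite. Then
\[
M(f)\simeq
\begin{cases}
S^2\vee S^3\vee\dots\vee S^3&\text{if }m=2,\\
\Sigma\mathbb{RP}^2\vee S^3\vee\dots\vee S^3&\text{if }m\ge3,
\end{cases}
\]
where $\Sigma\mathbb{RP}^2$ is the suspension of the real projective plane.
\end{corollary}

\begin{proof}
A simply connected finite complex of dimension three is a wedge of Moore spaces, so it is determined by its homology.
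\end{proof}

\section{The bouquet theorem}\label{sec:bouquet}

Let $\Omega_r$ be the universal cover of $\Omega^{2r}S^{2r+1}$. Its homotopy groups are $\pi_i(\Omega_r)=\pi_{i+2r}(S^{2r+1})$ for $i\ge2$. By Serre's theorems they are finite, and so are its reduced homology groups. The deck transformations act trivially on its homology, because it covers a connected $H$-space.

We will use two known approximation theorems. Segal proved in \cite{Segal} that the space of pairs of coprime monic polynomials of degree $k$ has a $k$-connected map to $\Omega^2S^3$. For $r\ge2$, the space $Y-\XX$ consists of the holomorphic maps $\mathbb{CP}^r\to\mathbb{CP}^r$ of degree $d$ with a prescribed restriction to a hyperplane. The continuous maps with that restriction form a space homotopy equivalent to $\Omega^{2r}S^{2r+1}$. Mostovoy proved in \cite{Mostovoy2006,Mostovoy2012} that the inclusion is an isomorphism in integral homology in a range of degrees that tends to infinity with $d$. The same loop spaces appear in Vassiliev's work on discriminants of functions \cite{Vassiliev}.

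Our task is to localize Mostovoy's theorem at $p$, and then to pass from homology to homotopy.

\begin{theorem}\label{thm:loop}
There is a $\min(n,\nu)$-connected map $M(f)\to\Omega_r$, which factors through $M(Q)$. In particular,
\[
\pi_i\big(M(f)\big)\cong\pi_{i+2r}(S^{2r+1})\qquad\text{for }2\le i<\min(n,\nu).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lefschetz}, we need a $\nu$-connected map $M(Q)\to\Omega_r$. If $r=1$, the pairs of monic polynomials of degree $\nu$ with a common root form the image of a weighted homogeneous stable germ with algebra $Q$. Its complement has the homotopy type of $U(Q)$, so the claim is Segal's theorem. Assume that $r\ge2$.

Let $V_1\supset V$ be the open set of maps in $Y$ whose scheme of zeros has length at most $d$. We claim that, for any given $k$, its complement has codimension at least $k$ if $d$ is large. Finite $\mathscr K$-determinacy holds in general (Tougeron's theorem, see \cite{Wall}). So there is $L$ such that the $L$-jets of the germs $(\CC^r,0)\to(\CC^{r+1},0)$ with algebra of length greater than $L$ have codimension at least $k$. If $d>kL$, a map outside $V_1$ has either more than $k$ zeros or a zero of length greater than $L$. Both conditions have codimension at least $k$ in $Y$, which proves the claim.

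Take $k=2\nu+2$. Then the inclusion $V_1-\XX\subset Y-\XX$ is an isomorphism in homology in degrees up to $\nu$. For $j\le\nu$, the manifold $D_j(Y)$ is a bundle of affine spaces over $C_j$, and the complement of $D_j(V_1)$ in it has codimension at least $k-j$. Together with Lemma \ref{lem:conf}, this gives
\[
H_b\big(D_j(V_1),D_j(V);\varepsilon\big)=0\qquad\text{for }j\le\nu,\ b\le\nu.
\]
The columns $j>\nu$ of the relative spectral sequence of Lemma \ref{lem:ss} lie in total degrees greater than $\nu$. Hence $H_i(V_1-\XX,U(Q);\ZZ)=0$ for $i\le\nu$. By Mostovoy's theorem, for large $d$ we obtain a map
\[
\psi:U(Q)\to\Omega^{2r}S^{2r+1}
\]
whose relative homology groups $H_i(\psi;\ZZ)$ vanish for $i\le\nu$.

Both fundamental groups are $\ZZ$ and $\nu\ge2$, so $\psi$ is an isomorphism on $\pi_1$. Let $\tilde\psi:M(Q)\to\Omega_r$ be its lift and let $i\le\nu$. By the Wang sequence, $t-1$ is surjective on $H_i(\tilde\psi;\kk)$. Consider also the exact sequence
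\[
H_i(\Omega_r;\kk)\to H_i(\tilde\psi;\kk)\to H_{i-1}\big(M(Q);\kk\big).
\]
The operator $t$ is the identity on the first term. The algebra $Q$ has the quotient $\OO_2/\mm_2^\nu$, of length $l=\nu(\nu+1)/2$, and $\lceil l/2\rceil\ge\nu$. So $t$ is unipotent on the last term, by Theorem \ref{thm:unipotent}(2).

Thus, $t-1$ is both surjective and nilpotent on $H_i(\tilde\psi;\kk)$, which must be zero. This holds for every $\kk$ and the integral groups are finitely generated, so $H_i(\tilde\psi;\ZZ)=0$ for $i\le\nu$. By the Hurewicz theorem, $\tilde\psi$ is $\nu$-connected.
\end{proof}

\begin{example}
If $n,\nu\ge5$, then $\pi_2(M(f))$ and $\pi_3(M(f))$ are $\ZZ/2$, while $\pi_4(M(f))$ is $\ZZ/12$ in corank one and $\ZZ/24$ in any higher corank. For $2\le i<\min(n,\nu)$ and $i\le2r$, the group $\pi_i(M(f))$ is the stable stem $\pi^s_{i-1}$.
\end{example}

To control the top degree we use the critical points that, for a stable perturbation, count the image Milnor number.

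\begin{lemma}\label{lem:thimbles}
Let $f_s$ be a small perturbation of $f$, let $g_s$ be the equation of its image, and let $k$ be the sum of the Milnor numbers of the critical points of $g_s$ outside that image. Then the kernel of $H_n(M(f);\ZZ)\to H_n(M(Q);\ZZ)$ contains a direct summand of $H_n(M(f);\ZZ)$ of rank $k$. If $\nu\ge n+2$, there is a perturbation with $k\ge1$.
\end{lemma}

\begin{proof}
As $f$ is stable outside the origin, the deformation is trivial over the Milnor sphere and the results of \cite{Siersma1991} apply. The Milnor tube $T$ of $g_s$ is contractible and has general fiber $M(f)$. Moreover, $H_n(M(f))\cong H_{n+1}(T,M(f))$ is the direct sum of the contribution of the zero fiber and of a group $\ZZ^k$, spanned by the thimbles of the other critical points.

Choose a stable unfolding of $f$ that contains the perturbation. These thimbles are discs in the complement of its image, so they lift to the universal cover $M(Q)$. Hence their boundaries vanish in $H_n(M(Q))$.

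If $\nu\ge n+2$, then $f$ is divisible by $x^{n+2}$ on a smooth curve with parameter $x$. Replacing $x^{n+2}$ by a nearby polynomial with distinct roots, we get a perturbation that sends $n+2$ points to the origin. After a further perturbation, the $n+2$ sheets are smooth and their tangent hyperplanes are in general position. Now move one sheet a small distance away from the origin. After rescaling by that distance, the equation of the image converges to the product of the $n+2$ affine forms that bound a simplex. This product has a non-degenerate critical point at the barycenter, which persists. So $k\ge1$.
\end{proof}

\begin{definition}
Decompose each group $\tilde H_i(\Omega_r;\ZZ)$ into the least possible number of cyclic summands. Fix a CW model of $\Omega_r$ with one vertex and, for each summand, a \textit{generator} $i$-cell and a \textit{relator} $(i+1)$-cell (see \cite[Proposition 4C.1]{Hatcher}). We denote its $n$-skeleton by $K_{n,r}$.
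\end{definition}

\begin{theorem}\label{thm:bouquet}
Let $f:(\CC^n,0)\to(\CC^{n+1},0)$ be an $\eqA$-finite germ of corank $r\ge1$ whose local algebra has order at least $n+2$. Then
\[
M(f)\simeq K_{n,r}\vee S^n\vee\dots\vee S^n.
\]
If $f$ has a stable perturbation, the number of spheres is at least $\mu_I(f)$.
\end{theorem}

\begin{proof}
Write $M=M(f)$ and $K=K_{n,r}$, and let $\psi:M\to\Omega_r$ be the $n$-connected map of Theorem \ref{thm:loop}. The space $M$ is simply connected and has the homotopy type of a finite complex of dimension $n$. So $H_n(M)=\ZZ^b$, and $\psi_*$ maps it onto the finite group $G=H_n(\Omega_r)$.

Let $a$ be the least number of generators of $G$. The group $H_n(K)$ is free on the generator cells $e_1,\dots,e_a$, and their classes $h_1,\dots,h_a$ generate $G$. With $k$ as in Lemma \ref{lem:thimbles}, we have $b\ge a+k$. Hence $b>a$, and $b-a\ge\mu_I(f)$ if there is a stable perturbation.

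Since $b>a$, the group $GL_b(\ZZ)$ acts transitively on the epimorphisms $\ZZ^b\to G$ (see \cite{DG}). So $H_n(M)$ has a basis $v_1,\dots,v_b$ with $\psi_*v_i=h_i$ for $i\le a$ and $\psi_*v_i=0$ for $i>a$. Furthermore, $\pi_{n+1}(\psi)\cong H_{n+1}(\psi)$ by the Hurewicz theorem, so every class in the kernel of $\psi_*$ is represented by a map $S^n\to M$.

As $\psi$ is $n$-connected, the inclusion of $K$ lifts up to homotopy to a map $\phi:K\to M$. It is an isomorphism on $H_i$ for $i<n$. For $i\le a$, the class $v_i-\phi_*e_i$ lies in the kernel of $\psi_*$. We modify $\phi$ in the interior of $e_i$ by adding a sphere that represents this class. Then $\phi_*e_i=v_i$, and nothing changes in lower degrees.

Finally, represent $v_{a+1},\dots,v_b$ by spheres. Together with $\phi$, they give a map $K\vee S^n\vee\dots\vee S^n\to M$ which is an isomorphism in homology. By Whitehead's theorem, it is a homotopy equivalence.
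\end{proof}

\begin{remark}
In the nice dimensions every jet is the jet of an $\eqA$-finite germ (see \cite{Wall}), so there are germs as in Theorem \ref{thm:bouquet} of every corank $1\le r\le n$. For $n\ge3$ the complex $K_{n,r}$ has torsion in its homology. This is in contrast with bouquet theorems for singular loci of small dimension, such as \cite{BM}, where only spheres appear.
\end{remark}

\section{Rational homology in the nice dimensions}\label{sec:nice}

Theorem \ref{thm:unipotent} excludes the eigenvalues $\lambda\ne1$ for many germs of small order. In this section we exclude the eigenvalue $1$, with rational coefficients, for every germ in the nice dimensions $n\le14$. From now on $\varepsilon$ has rational coefficients.

We use the names of \cite{KR} for local algebras, and we describe each algebra by its relations:
\begin{gather*}
A_k=(x^{k+1}),\qquad I_{ab}=(xy,x^a+y^b),\qquad III_{ab}=(xy,x^a,y^b),\\
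B_4=(x^2,xy^2,y^3),\qquad B_{51}=(x^2,y^3),\qquad B_{52}=(x^2+y^3,xy^2,y^4),\\
C_{51}=(xy,xz,yz,x^2+y^2+z^2),\qquad C_{52}=(x^2,y^2,z^2,xy+xz).
\end{gather*}
Let $\mathscr M$ be this list, with $k\le6$, $a,b\ge2$ and $a+b\le7$. By Mather's classification, these are the algebras of the stable germs $(\CC^e,0)\to(\CC^{e+1},0)$ with $e\le13$. The points of any other type have codimension at least $14$ in the source of a stable map (see \cite{Mather} and \cite[Figure 2]{Rimanyi}).

Let $\mathscr M'$ be obtained from $\mathscr M$ by adding the four algebras of embedding dimension three and length at most five (see \cite{KR}). Three of them are monomial and the other one is $(x^2,y^2,xz,yz,xy-z^2)$. Every quotient of an algebra in $\mathscr M$ belongs to $\mathscr M'$. So does every local factor of a small flat deformation of an algebra in $\mathscr M'$.

\begin{lemma}\label{lem:clean}
Let $Z\in\Hilb^j$ be a non-reduced scheme whose local algebras belong to $\mathscr M'$. Then the stalk of $R\iota_{j*}\varepsilon$ at $Z$ vanishes.
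\end{lemma}

\begin{proof}
Near $Z$, the Hilbert scheme is the product of a smooth germ and the bases of the miniversal deformations of the local algebras of $Z$. By the K\"unneth formula, it is enough to consider one non-reduced algebra $A\in\mathscr M'$. Let $B$ be its miniversal base, $\Delta$ the discriminant of the trace form and $B^\circ=\{\Delta\ne0\}$. The local system $\varepsilon$ is that of $\sqrt\Delta$, and we have to show that $H^*(B^\circ;\varepsilon)=0$.

If $A$ has length $l$, the subschemes of $\CC^r$ isomorphic to $\Spec A$ form a manifold of dimension $lr-e$, where $e=\dim\Der(A)$, and $B$ is a transverse slice to it. Hence $B^\circ$ is a manifold of dimension $e$. As there are finitely many types, the algebras over $B-\{0\}$ have fewer derivations than $A$.

We argue by induction on $e$. Let $\jmath:B^\circ\to B$ be the inclusion. The cone of $\jmath_!\varepsilon[e]\to R\jmath_*\varepsilon[e]$ is then supported at the origin. Both terms are perverse, so
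\begin{equation}\label{eq:two}
H^i(B^\circ;\varepsilon)=0\quad\text{unless } i\in\{e-1,e\}.
\end{equation}

Suppose first that a compact torus $T$ of rank two acts faithfully on $A$, and choose the deformation to be equivariant. The action on $B^\circ$ has finite stabilizers. Indeed, a circle that fixes a point of $B^\circ$ acts trivially on the reduced algebra over it, and this algebra is isomorphic to $A$ as a representation of the circle. So $H_T^*(B^\circ;\varepsilon)$ has finite dimension. If it were non-zero, with lowest degree $a$ and highest degree $b$, the Serre spectral sequence would give non-zero classes of $H^*(B^\circ;\varepsilon)$ in degrees $a$ and $b+2$. This contradicts \eqref{eq:two}, so both cohomologies vanish.

The remaining algebras are $A_k$, $I_{ab}$, $B_{52}$ and $C_{51}$. They are weighted homogeneous and unobstructed, so $B=\CC^e$ with weights $w_1,\dots,w_e$. The discriminant has degree $2\tau$, where $\tau$ is the sum of the weights of a homogeneous basis of $A$. These numbers are as follows:
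\[
\begin{array}{c|c|c|c}
A&\text{weights of the variables}&\tau&\sum w_i\\\hline
A_k&1&k(k+1)/2&\tau+k\\
I_{ab}&b,\ a&ab(a+b)/2&\tau+a+b\\
B_{52}&3,\ 2&20&24\\
C_{51}&1,\ 1,\ 1&7&8
\end{array}
\]
The first two rows are complete intersections. For $B_{52}$ one deforms the Hilbert--Burch matrix $\left(\begin{smallmatrix}y^2&-x&-y\\0&y^2&-x\end{smallmatrix}\right)$, and the parameters have weights $1,2,2,3,3,4,4,5$. For $C_{51}$ one deforms the union of the three axes, with three parameters of weight $1$, and adds an affine function to $x^2+y^2+z^2$. In all cases,
\begin{equation}\label{eq:weights}
\tau<w_1+\dots+w_e.
\end{equation}

We check that $\Delta$ defines a free divisor. Take polynomials $\phi_1,\dots,\phi_l$ that give a basis of $A$. The $lr$ vector fields $\phi_i\,\partial/\partial x_s$ induce vector fields on $\Hilb^l$, which is smooth of dimension $lr$ at this point. They are tangent to the discriminant and independent outside it. At a general point of the discriminant, the scheme has one point of length two and the others are reduced. There, both $\Delta$ and the determinant of the fields vanish to order one, as is seen on $x^2+\alpha x+\beta$. So Saito's criterion \cite{Saito} applies.

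The divisor is also locally quasi-homogeneous, since the miniversal bases of the algebras in $\mathscr M$ have positive weights (see \cite[Theorem 7.6]{MN}). By \cite{CN,Narvaez}, the roots of the Bernstein polynomial of a locally quasi-homogeneous free divisor are symmetric with respect to $-1$. In particular, they lie in $(-2,0)$.

Suppose that $H^*(B^\circ;\varepsilon)\ne0$. Then $-1$ is an eigenvalue of the local monodromy of $\Delta$ at the origin and, by induction, at no other point. By Malgrange's theorem \cite{Malgrange} and the symmetry, $-1/2$ is a root of the local Bernstein polynomial at the origin and only there. Hence, the $\mathscr D$-module
\[
\frac{\mathscr D[s]\Delta^s}{\mathscr D[s]\Delta^{s+1}+(s+\frac12)\mathscr D[s]\Delta^s}
\]
is non-zero and supported at the origin. The Euler field acts on its generator $\Delta^s$ with eigenvalue $-\tau$. However, on a $\mathscr D$-module supported at the origin every eigenvalue of the Euler field is at most $-\sum w_i$. This contradicts \eqref{eq:weights}.
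\end{proof}

\begin{proposition}\label{prop:one}
For every $Q$, we have $H^i(U(Q);\QQ)=0$ for $2\le i\le13$. Hence, $1$ is not an eigenvalue of $t$ on $H^i(M(Q);\QQ)$ for $1\le i\le13$.
\end{proposition}

\begin{proof}
Let $2\le j\le13$ and let $\mathcal C_j$ be the cone of $\delta_{j!}\varepsilon\to R\delta_{j*}\varepsilon$ on $V$. It is the direct image, by the proper map $E_j\to Y$, of the pullback of the cone of $\iota_{j!}\varepsilon\to R\iota_{j*}\varepsilon$. By Lemma \ref{lem:clean}, it vanishes at every $P$ whose zeros all have algebras in $\mathscr M$. So its support has dimension at most $N-15$.

The map $\delta_j$ has finite fibers, so $R\delta_{j*}\varepsilon[N-j]\in\pD^{\ge0}$. The same is true for $\delta_{j!}\varepsilon[N-j]$ (cf.\ \cite{LPZ}). Indeed, $\delta_{j!}\varepsilon$ is a summand of the direct image, by a finite map, of the constant sheaf on the $j$-fold fiber product of $\Phi$. This product is given by $(j-1)N$ equations in a manifold of dimension $j(N-1)$.

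It follows that $\mathcal C_j[N-j]\in\pD^{\ge-1}$, and the bound on the support gives $\mathcal H^b\mathcal C_j=0$ for $j+b\le13$. The stalk of $\delta_{j!}\varepsilon$ at $p$ is zero, since $p$ has only one zero. Hence, $H^b(D_j(V);\varepsilon)=0$ for $j+b\le13$. The first statement follows from Lemma \ref{lem:ss}. The second one follows from the Wang sequence and the fact that $M(Q)$ is simply connected.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $f:(\CC^n,0)\to(\CC^{n+1},0)$ be $\eqA$-finite, with $2\le n\le14$. Assume that one of the following holds:
\begin{enumerate}
\item $df_0=0$;
\item $f$ has corank at most two and $\dim Q\ge2n-1$;
\item the image of $f$ has multiplicity at least $m_n(n)$.
\end{enumerate}
Then $M(f)$ has the rational homotopy type of a wedge of $n$-spheres. In particular, $\pi_i(M(f))$ is finite for $i<n$.
\end{theorem}

\begin{proof}
In case (2) with $r=1$ we have $\nu=\dim Q\ge n$, and we apply Theorem \ref{thm:loop}. In the other cases, Theorem \ref{thm:unipotent} says that $t$ is unipotent on $H^i(M(f);\QQ)$ for $i<n$. Since $n-1\le13$, Proposition \ref{prop:one} and Lemma \ref{lem:lefschetz} show that these groups vanish for $0<i<n$. As $M(f)$ is simply connected and has no homology above degree $n$, the result follows from Serre's theorems.
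\end{proof}

The bound in (3) is surely far from optimal, but some bound that grows with $n$ is needed. If $f$ has corank one and $m<n$ is even, then $H^m(M(f);\QQ)\ne0$, by Lemma \ref{lem:lefschetz} and the computation in \cite{SegalSelby}.

\begin{remark}
In Corollary \ref{cor:three} and Theorems \ref{thm:bouquet} and \ref{thm:rational}, the number of spheres is determined by $\chi(M(f))$. In the nice dimensions, this can be read from the stratification by stable types of the image $X_s$ of a stable perturbation (cf.\ \cite{Houston}):
\[
\chi\big(M(f)\big)=\sum_A\chi\big(M(A)\big)\,\chi(X_s^A).
\]
Here $X_s^A$ is the stratum of the monogerms with algebra $A$, and $M(A_0)$ is a point. The multigerms do not contribute, because their Milnor fibers have a circle action without fixed points.
\end{remark}

\begin{example}
The germ $f(u,v,x)=(u,v,x^3+ux,x^4+vx)$ has $\eqA_e$-codimension one and $\mu_I(f)=1$ (see \cite{CMW}). In a stable perturbation, the stratum of smooth points and the stratum of crosscaps both have Euler characteristic $-1$. So $\chi(M(f))=-3$, and Corollary \ref{cor:three} gives
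\[
M(f)\simeq\Sigma\mathbb{RP}^2\vee S^3\vee S^3\vee S^3\vee S^3.
\]
\end{example}

\end{document}
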